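\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of Convergence for the Unadjusted Langevin Algorithm: Keeping the Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Vempala and Wibisono on the convergence of the Unadjusted Langevin Algorithm (ULA) in Kullback-Leibler (KL) divergence, for a target $\nu=e^{-f}$ on $\R^n$ that satisfies a log-Sobolev inequality and has $\nabla f$ Lipschitz. Earlier proofs need a separate estimate of the second moment of $\nabla f$ along the algorithm. We show that this term is cancelled by a square which those proofs discard. The argument uses no stochastic calculus, no Fokker-Planck equation, and no transport inequality. It also gives a smaller bias bound and allows larger steps.
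\end{abstract}

\section{Introduction}

One of the simplest ways to sample approximately from a density $\nu=e^{-f}$ on $\R^n$ is to run gradient descent on $f$ with added Gaussian noise. This is the Unadjusted Langevin Algorithm (ULA). With step size $\eta>0$, its iterates $x_k\sim\rho_k$ are
\begin{equation}\label{Eq:ULA}
x_{k+1}=x_k-\eta\nabla f(x_k)+\sqrt{2\eta}\,z_k,
\end{equation}
where the $z_k\sim\N(0,I)$ are independent of each other and of $x_0$.

Vempala and Wibisono~\cite[Theorem~1]{VW19} showed that ULA converges rapidly without any convexity. If $\nu$ satisfies the log-Sobolev inequality (LSI) with constant $\alpha$ and $\nabla f$ is $L$-Lipschitz, then the KL divergence $H_\nu(\rho_k)$ obeys
\begin{equation}\label{Eq:VW}
H_\nu(\rho_k)\le e^{-\alpha\eta k}H_\nu(\rho_0)+\frac{8\eta nL^2}{\alpha}
\qquad\text{for } 0<\eta\le\frac{\alpha}{4L^2}.
\end{equation}
Their proof, building on Cheng and Bartlett~\cite{CB18}, writes one step of ULA as a stochastic differential equation. It derives a Fokker-Planck equation by conditioning, differentiates KL divergence, and applies Young's inequality. This leaves an error term containing $\E_{\rho_k}\|\nabla f\|^2$. They bound it using an optimal coupling with $\nu$, the Otto-Villani theorem~\cite{OV00}, and the estimate $\E_\nu\|\nabla f\|^2\le nL$. The recent notes~\cite{Lu26} take the same route.

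The simplest earlier proof we know is the one in Chewi's book~\cite[Section~4.2]{Chewi}; see also~\cite{BCESZ22} and~\cite[Lemma~10]{CJ24}. It begins in the same way but avoids optimal transport. It first compares the gradient at the start of the step with the gradient at the current point. It then uses the lemma $\E_\rho\|\nabla f\|^2\le J_\nu(\rho)+2nL$ of~\cite{CELSZ21}, where $J_\nu$ is relative Fisher information. This works for $\eta\le\frac1{4L}$.

In this paper we show that no estimate of this kind is needed. We prove the following theorem, which contains~\eqref{Eq:VW} because $\alpha\le L$ (see Corollary~\ref{Cor:VW}).

\begin{theorem}\label{Thm:Main}
Let $\nu=e^{-f}$ satisfy LSI with constant $\alpha>0$, and let $\nabla f$ be $L$-Lipschitz. If $0<\eta\le\frac1{\sqrt2L}$ and $H_\nu(\rho_0)<\infty$, then for all $k\ge0$,
\begin{equation}\label{Eq:Main}
H_\nu(\rho_k)\le e^{-\alpha\eta k}H_\nu(\rho_0)+\frac{3\eta nL^2}{2\alpha}.
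\end{equation}
\end{theorem}

We keep the plan of~\cite{VW19}, which is to differentiate KL divergence within one step, and we simplify both halves of the argument. The main change is in bounding the derivative. It has the form $-\E\langle u,v\rangle$, where $\E\|u\|^2$ is the relative Fisher information and $u-v$ is the change in $\nabla f$ since the start of the step. We have
\begin{equation}\label{Eq:Polar}
-2\langle u,v\rangle=-\|u\|^2+\|u-v\|^2-\|v\|^2.
\end{equation}
Young's inequality amounts to dropping a square such as the last one. If we keep it, it cancels the part of $\E\|u-v\|^2$ that depends on the size of $\nabla f$, and only second moments of the Gaussian noise remain. The second change is in computing the derivative. We fix the Gaussian vector and vary the step size, so that the paths are smooth. Jensen's inequality then gives the derivative and also justifies the differentiation.

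The ingredients are classical. Identity~\eqref{Eq:Polar} underlies the energy-dissipation formulation of gradient flows~\cite{AGS08}, and keeping its last term is a known device for gradient descent with inexact gradients~\cite{LBZR21}. We use Tweedie's formula~\cite{E11} and the semiconvexity of the logarithm of a Gaussian convolution (see, e.g.,~\cite{EL18}), and we prove both below. Our differentiation argument is an elementary case of the chain rule in~\cite{AGS08}, which~\cite[Appendix~C.3]{ADW26} combines with Tweedie's formula for a related Euler scheme. To our knowledge, the cancellation of the gradient term (Lemma~\ref{Lem:Descent}) is new.

Section~\ref{Sec:Review} collects the definitions and one lemma on Gaussian noise. Section~\ref{Sec:ULA} states the two lemmas on ULA. All proofs are in Section~\ref{Sec:Proofs}, and Section~\ref{Sec:Disc} is a brief discussion.

\section{Review of KL divergence and Gaussian noise}\label{Sec:Review}

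\subsection{KL divergence and log-Sobolev inequality}

Throughout, $\nu=e^{-f}$ is a probability density on $\R^n$ that is {\bf $L$-smooth}, meaning that $\nabla f$ is $L$-Lipschitz. In particular,
\begin{equation}\label{Eq:Smooth}
|f(b)-f(a)-\langle\nabla f(a),b-a\rangle|\le\tfrac L2\|b-a\|^2 \qquad\text{for all } a,b\in\R^n.
\end{equation}
The {\bf KL divergence} and the {\bf relative Fisher information} of a density $\rho$ are
\[
H_\nu(\rho)=\E_\rho\Big[\log\frac\rho\nu\Big],
\qquad
J_\nu(\rho)=\E_\rho\Big\|\nabla\log\frac\rho\nu\Big\|^2.
\]
The target satisfies {\bf LSI} with constant $\alpha>0$ if $J_\nu(\rho)\ge2\alpha H_\nu(\rho)$ for all positive $C^1$ densities $\rho$.

We use the following textbook facts. KL divergence is nonnegative, and it is lower semicontinuous in total variation. The Shannon entropy $h(X)=-\E\log\rho(X)$ of $X\sim\rho$ does not decrease when independent noise is added. For a bi-Lipschitz map $T$ of $\R^n$, we have $h(T(X))=h(X)+\E\log|\det\nabla T(X)|$.

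\subsection{Gaussian noise}

At a random vector that contains Gaussian noise, KL divergence lies above its tangent, up to a quadratic error.

\begin{lemma}\label{Lem:Gauss}
Let $X=Y+\sigma Z$ have density $\rho$, where $\sigma>0$, $\E\|Y\|^2<\infty$, and $Z\sim\N(0,I)$ is independent of $Y$. Then
\begin{equation}\label{Eq:Tweedie}
\nabla\log\rho(X)=-\frac1\sigma\,\E[Z\mid X],
\qquad\text{and hence}\qquad
\E\|\nabla\log\rho(X)\|^2\le\frac n{\sigma^2}.
\end{equation}
Moreover, $H_\nu(\rho)<\infty$, and every square-integrable $X'\sim\rho'$ on the same probability space satisfies
\begin{equation}\label{Eq:Tangent}
H_\nu(\rho')\ge H_\nu(\rho)+\E\Big\langle\nabla\log\frac\rho\nu(X),\,X'-X\Big\rangle-\frac{\sigma^{-2}+L}2\,\E\|X'-X\|^2.
\end{equation}
\end{lemma}

The identity in~\eqref{Eq:Tweedie} is Tweedie's formula. Lemma~\ref{Lem:Gauss} is proved in Section~\ref{Sec:ProofGauss}.

\section{KL divergence along ULA}\label{Sec:ULA}

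\subsection{One step of ULA}

Let $X_0\sim\mu_0$ satisfy $\E\|X_0\|^2<\infty$ and $H_\nu(\mu_0)<\infty$, and let $Z\sim\N(0,I)$ be independent of $X_0$. A ULA step of size $t>0$ leads to
\[
X_t=X_0-t\nabla f(X_0)+\sqrt{2t}\,Z .
\]
We use the same $Z$ for every $t$. Write $\mu_t$ for the density of $X_t$, and define the random vectors
\[
s_t=\nabla\log\mu_t(X_t),\qquad u_t=s_t+\nabla f(X_t),\qquad v_t=s_t+\nabla f(X_0).
\]
Thus $\E\|u_t\|^2=J_\nu(\mu_t)$, and~\eqref{Eq:Tweedie} gives $\E\|s_t\|^2\le\frac n{2t}$.

\begin{lemma}\label{Lem:Deriv}
The function $F(t)=H_\nu(\mu_t)$ is locally Lipschitz on $(0,\infty)$, satisfies $\limsup_{t\downarrow0}F(t)\le F(0)$, and has derivative
\[
F'(t)=-\E\langle u_t,v_t\rangle\qquad\text{for almost every } t>0.
\]
\end{lemma}

This formula for $F'$ is equivalent to the one obtained in~\cite{VW19} from the Fokker-Planck equation. In Section~\ref{Sec:ProofDeriv} we read it off from~\eqref{Eq:Tangent}. The next lemma, proved in Section~\ref{Sec:ProofDescent}, is the whole discretization analysis.

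\begin{lemma}\label{Lem:Descent}
For $0<t\le\frac1{\sqrt2L}$,
\[
-\E\langle u_t,v_t\rangle\le-\frac12J_\nu(\mu_t)+\frac32\,tnL^2.
\]
\end{lemma}

\subsection{Convergence under LSI}

Theorem~\ref{Thm:Main} follows by applying LSI to the bound in Lemma~\ref{Lem:Descent} and integrating; see Section~\ref{Sec:ProofMain}. In Section~\ref{Sec:ProofVW} we check that it implies the original statement in full.

\begin{corollary}[{\cite[Theorem~1]{VW19}}]\label{Cor:VW}
Let $\nu$ be $L$-smooth and satisfy LSI with constant $\alpha>0$, and let $H_\nu(\rho_0)<\infty$. Then~\eqref{Eq:VW} holds. Moreover, for every $\delta>0$ we have $H_\nu(\rho_k)<\delta$ whenever
\[
0<\eta\le\frac\alpha{4L^2}\min\Big\{1,\frac\delta{4n}\Big\}
\qquad\text{and}\qquad
k\ge\frac1{\alpha\eta}\log\frac{2H_\nu(\rho_0)}\delta.
\]
\end{corollary}

\section{Proofs and details}\label{Sec:Proofs}

\subsection{Proof of Lemma~\ref{Lem:Gauss}}\label{Sec:ProofGauss}

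\begin{proof}
The density $\rho(a)=(2\pi\sigma^2)^{-n/2}\,\E\,e^{-\|a-Y\|^2/2\sigma^2}$ is smooth, positive, and bounded. For $a,w\in\R^n$, expand the square in $\rho(a+w)$ and use Bayes' rule and then Jensen's inequality:
\[
\log\frac{\rho(a+w)}{\rho(a)}
=\log\E\big[e^{-\langle Z,w\rangle/\sigma}\,\big|\,X=a\big]-\frac{\|w\|^2}{2\sigma^2}
\ge-\frac1\sigma\big\langle\E[Z\mid X=a],w\big\rangle-\frac{\|w\|^2}{2\sigma^2}.
\]
Equality holds at $w=0$, so the two sides have the same gradient there. This is the identity in~\eqref{Eq:Tweedie}. The bound in~\eqref{Eq:Tweedie} follows because conditional expectation contracts the $L^2$ norm.

Combining the last display with~\eqref{Eq:Smooth} shows that $\varphi=\log\frac\rho\nu=\log\rho+f$ satisfies
\[
\varphi(b)\ge\varphi(a)+\langle\nabla\varphi(a),b-a\rangle-\frac{\sigma^{-2}+L}2\|b-a\|^2 .
\]
Since $\rho$ is bounded, $\varphi$ also lies below a quadratic, so $\varphi(X)$ and $\varphi(X')$ are integrable. Put $a=X$, $b=X'$ and take expectations. This gives~\eqref{Eq:Tangent}, because $\E\varphi(X)=H_\nu(\rho)$ and $H_\nu(\rho')=H_\rho(\rho')+\E\varphi(X')\ge\E\varphi(X')$.
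\end{proof}

\subsection{Proof of Lemma~\ref{Lem:Deriv}}\label{Sec:ProofDeriv}

\begin{proof}
The path $X_t$ has velocity $\dot X_t=-\nabla f(X_0)+Z/\sqrt{2t}$. Let $r,t$ range over a compact interval in $(0,\infty)$. There $u_t$ and $\dot X_t$ are bounded in $L^2$, and $X_r-X_t=(r-t)\dot X_t+O((r-t)^2)\,Z$. So~\eqref{Eq:Tangent} with $X=X_t$ and $X'=X_r$ gives
\[
F(r)-F(t)\ge(r-t)\,\E\langle u_t,\dot X_t\rangle-C(r-t)^2,
\]
with $C$ independent of $r$ and $t$. Exchanging $r$ and $t$ shows that $F$ is Lipschitz on the interval. Wherever $F$ is differentiable, letting $r\to t$ from both sides gives $F'(t)=\E\langle u_t,\dot X_t\rangle$. Since $u_t$ is a function of $X_t$, we may replace $Z/\sqrt{2t}$ in $\dot X_t$ by its conditional expectation given $X_t$, which is $-s_t$ by~\eqref{Eq:Tweedie}. Hence $F'(t)=-\E\langle u_t,v_t\rangle$.

For the limit at $0$, write $F(t)=\E f(X_t)-h(X_t)$. We have $\E f(X_t)\to\E f(X_0)$ by~\eqref{Eq:Smooth}. For $tL<1$, the map $x\mapsto x-t\nabla f(x)$ is bi-Lipschitz with Jacobian determinant at least $(1-tL)^n$. Adding noise does not decrease entropy, so $h(X_t)\ge h(X_0)+n\log(1-tL)$. Therefore $\limsup_{t\downarrow0}F(t)\le F(0)$.
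\end{proof}

\subsection{Proof of Lemma~\ref{Lem:Descent}}\label{Sec:ProofDescent}

\begin{proof}
We have $u_t-v_t=\nabla f(X_t)-\nabla f(X_0)$ and $\nabla f(X_0)=v_t-s_t$. By smoothness and the independence of $Z$ and $X_0$,
\begin{align*}
\E\|u_t-v_t\|^2\le L^2\,\E\|X_t-X_0\|^2
&=t^2L^2\,\E\|v_t-s_t\|^2+2tnL^2\\
&\le2t^2L^2\Big(\E\|v_t\|^2+\frac n{2t}\Big)+2tnL^2
\;\le\;\E\|v_t\|^2+3tnL^2 .
\end{align*}
Substitute this into the expectation of~\eqref{Eq:Polar}. The two terms $\E\|v_t\|^2$ cancel, leaving
\[
-2\,\E\langle u_t,v_t\rangle\le-J_\nu(\mu_t)+3tnL^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Main}}\label{Sec:ProofMain}

\begin{proof}
Put $B=\frac{3\eta nL^2}{2\alpha}$. Suppose first that $\rho_0$ has finite second moment. Then so does every $\rho_k$, and $H_\nu(\rho_k)<\infty$ by Lemma~\ref{Lem:Gauss}. Take $\mu_0=\rho_k$, so that $\mu_\eta=\rho_{k+1}$. Lemmas~\ref{Lem:Deriv} and~\ref{Lem:Descent} and LSI give $F'\le-\alpha(F-B)$ almost everywhere on $(0,\eta]$. Thus the locally Lipschitz function $e^{\alpha t}(F(t)-B)$ is nonincreasing on $(0,\eta]$. Comparing $t=\eta$ with $t\downarrow0$ gives
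\[
H_\nu(\rho_{k+1})-B\le e^{-\alpha\eta}\big(H_\nu(\rho_k)-B\big),
\]
and iterating proves~\eqref{Eq:Main}.

For general $\rho_0$, apply this to $\rho_0$ conditioned on the ball $\{\|x\|\le R\}$, and let $R\to\infty$. The initial KL divergence tends to $H_\nu(\rho_0)$ by dominated convergence, and the law of the $k$-th iterate tends to $\rho_k$ in total variation. So~\eqref{Eq:Main} passes to the limit by lower semicontinuity.
\end{proof}

\begin{remark}
The proof extends to every $\eta<1/L$. In Lemma~\ref{Lem:Descent}, use $\|v-s\|^2\le\frac1\theta\|v\|^2+\frac1{1-\theta}\|s\|^2$ with $\theta=\eta^2L^2$ in place of $\theta=\frac12$. For $t\le\eta$ the same cancellation occurs, and the constant $\frac32$ becomes $1+\frac1{4(1-\eta^2L^2)}$. In particular, the bound in~\eqref{Eq:VW} holds for all $\eta\le0.98/L$.
\end{remark}

\subsection{Proof of Corollary~\ref{Cor:VW}}\label{Sec:ProofVW}

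\begin{proof}
We need the standard inequality $\alpha\le L$, which is also used in~\cite{VW19}. We include the reason for completeness. LSI implies the Poincar\'e inequality $\mathrm{Var}_\nu(g)\le\frac1\alpha\E_\nu\|\nabla g\|^2$~\cite[Proposition~5.1.3]{BGL14}. So under $\nu$, the first coordinate has variance at most $1/\alpha$, and $\partial_1f$ has variance at most $L^2/\alpha$. Their covariance is $1$ by integration by parts, so Cauchy-Schwarz gives $1\le L/\alpha$.

Hence $\frac\alpha{4L^2}\le\frac1{4L}<\frac1{\sqrt2L}$, and~\eqref{Eq:Main} implies~\eqref{Eq:VW}. For the stated $\eta$ and $k$, the two terms in~\eqref{Eq:Main} are at most $\delta/2$ and $3\delta/32$.
\end{proof}

\section{Discussion}\label{Sec:Disc}

The earlier proofs bound $\E\|\nabla f\|^2$ by $O(nL)$ plus a measure of distance to $\nu$, which requires an argument about the target. That is more precision than the theorem needs. In the displacement $\E\|X_t-X_0\|^2=t^2\E\|\nabla f(X_0)\|^2+2tn$, a contribution of order $n/t$ to the squared gradient costs no more than the noise already does. At this scale the trivial bound $\E\|s_t\|^2\le\frac n{2t}$ lets us replace $\nabla f(X_0)$ by $v_t$, whose square appears in the derivative with the favorable sign.

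Isoperimetry enters only at the last step. Without it, integrating Lemma~\ref{Lem:Descent} over $k$ steps bounds the time average of the relative Fisher information by $\frac{2H_\nu(\rho_0)}{k\eta}+\frac32\eta nL^2$ for $\eta\le\frac1{\sqrt2L}$. This recovers the main bound of~\cite{BCESZ22}, which has the constant $8$ in place of $\frac32$ and assumes $\eta<\frac1{6L}$.

The order of the bias is unchanged: our bound is linear in $\eta$, as in~\cite{VW19}, while for Gaussian targets the true bias is quadratic.

{\small
\begin{thebibliography}{99}

\bibitem{ADW26} P.~Ali, W.~Dong, and X.~Wang. Penalized nonreversible Langevin for constrained sampling. arXiv:2609.25381, 2026.

\bibitem{AGS08} L.~Ambrosio, N.~Gigli, and G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, second edition, 2008.

\bibitem{BGL14} D.~Bakry, I.~Gentil, and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

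\bibitem{BCESZ22} K.~Balasubramanian, S.~Chewi, M.~A. Erdogdu, A.~Salim, and M.~Zhang. Towards a theory of non-log-concave sampling: First-order stationarity guarantees for Langevin Monte Carlo. In \emph{Conference on Learning Theory}, 2022. arXiv:2202.05214.

\bibitem{CJ24} R.~Caprio and A.~M. Johansen. Fast convergence of the Expectation Maximization algorithm under a logarithmic Sobolev inequality. arXiv:2407.17949, 2024.

\bibitem{CB18} X.~Cheng and P.~Bartlett. Convergence of Langevin MCMC in KL-divergence. In \emph{Algorithmic Learning Theory}, 2018.

\bibitem{Chewi} S.~Chewi. \emph{Log-Concave Sampling}. Book draft, 2023.

\bibitem{CELSZ21} S.~Chewi, M.~A. Erdogdu, M.~B. Li, R.~Shen, and M.~Zhang. Analysis of Langevin Monte Carlo from Poincar\'e to log-Sobolev. In \emph{Conference on Learning Theory}, 2022. arXiv:2112.12662.

\bibitem{E11} B.~Efron. Tweedie's formula and selection bias. \emph{Journal of the American Statistical Association}, 106:1602--1614, 2011.

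\bibitem{EL18} R.~Eldan and J.~R. Lee. Regularization under diffusion and anticoncentration of the information content. \emph{Duke Mathematical Journal}, 167:969--993, 2018.

\bibitem{LBZR21} Z.~Li, H.~Bao, X.~Zhang, and P.~Richt\'arik. PAGE: A simple and optimal probabilistic gradient estimator for nonconvex optimization. In \emph{International Conference on Machine Learning}, 2021.

\bibitem{Lu26} J.~Lu. A mathematical introduction to diffusion models. arXiv:2607.01693, 2026.

\bibitem{OV00} F.~Otto and C.~Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{Journal of Functional Analysis}, 173:361--400, 2000.

\bibitem{VW19} S.~S. Vempala and A.~Wibisono. Rapid convergence of the Unadjusted Langevin Algorithm: Isoperimetry suffices. In \emph{Advances in Neural Information Processing Systems}, 2019. Extended version, arXiv:1903.08568.

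\end{thebibliography}
}

\end{document}
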